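# A short proof of the Haberl–Parapatits characterization of the moment vector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haberl and Parapatits classified the measurable, $\mathrm{SL}(n)$-covariant, vector valued valuations on polytopes containing the origin in their interiors. We give a short, self-contained proof for all $n\ge2$. The key step is that such a valuation, measurable or not, is determined by its values on coordinate boxes. The values on boxes then follow from one computation in the plane.

## 1. Introduction

Let $\mathcal P_o^n$ be the set of convex polytopes in $\mathbb R^n$ that contain the origin in their interiors, with the Hausdorff metric. A map $\mu$ from $\mathcal P_o^n$ to a real vector space is a *valuation* if
$$\mu(P\cup Q)+\mu(P\cap Q)=\mu(P)+\mu(Q)\qquad\text{whenever }P,\,Q,\,P\cup Q\in\mathcal P_o^n .$$
It is *covariant* under a group of linear maps if $\mu(\phi P)=\phi\mu(P)$ for all $\phi$ in the group. Measurable means Borel measurable. Write $m(P)=\int_Px\,dx$ for the moment vector, $P^*$ for the polar body, and $\rho$ for the counterclockwise rotation of $\mathbb R^2$ by $\pi/2$.

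**Theorem** (Haberl and Parapatits [2]). *Let $n\ge2$. A map $\mu:\mathcal P_o^n\to\mathbb R^n$ is a measurable $\mathrm{SL}(n)$-covariant valuation if and only if*

- *for $n\ge3$: there is $k\in\mathbb R$ with $\mu(P)=k\,m(P)$ for all $P$;*
- *for $n=2$: there are $k_1,k_2\in\mathbb R$ with $\mu(P)=k_1m(P)+k_2\,\rho\,m(P^*)$ for all $P$.*

### Previous work

Ludwig [5] obtained the first classification, under an additional homogeneity assumption. The proof in [2] is a simultaneous induction over four classification theorems: vector and matrix valued, covariant and contravariant. It also uses three substantial earlier results:

- the centro-affine Hadwiger theorem for polytopes [1], first extended to measurable valuations;
- Ludwig's classification of symmetric matrix valued valuations [7];
- Ludwig's theorem that a valuation is determined by its values on double pyramids [6].

Haberl and Parapatits gave a second proof in [3], within their classification of symmetric tensor valuations of all ranks. It rests on [6] and on a system of tensor functional equations. Zeng and Ma [10] treated larger classes of polytopes, which include simplices with a vertex at the origin. Their results do not directly give the Theorem, because a valuation on $\mathcal P_o^n$ is not known in advance to extend to those classes; compare the introduction of [9].

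### What is new

The present proof uses none of these results. Its main new ingredient is Proposition 3: *an $\mathrm{SL}(n)$-covariant valuation that vanishes on coordinate boxes vanishes identically.* Vanishing on boxes lets us translate a simplex without changing its value. Once the centroid is at the origin, the symmetries of the simplex force the value to be zero.

This replaces the scalar and matrix classifications, and the case $n\ge3$ follows directly from the planar case. Measurability is used once, for Cauchy's equation in one variable. As a by-product, Section 6 classifies the reflection covariant valuations without any regularity assumption.

Some ideas are borrowed. Step 2 of Lemma 2 is the polar form of Ludwig's reduction [6], for which we give a short direct proof. Lemma 1 is a relative of the "splitting over pyramids" in [2]. Section 4 follows the planar strategy of [1, 2] (parity, shears, evaluation on a triangle, polarity), with rectangles in place of double pyramids.

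### Conventions and standard facts

A *box* is a product of intervals from $\mathcal P_o^1$. A *simplex* always means a simplex belonging to $\mathcal P_o^n$. We write $|P|$ for volume, $\mu_i$ for the coordinates of $\mu$, and $\mathrm{SL}^\pm(n)$ for the group of linear maps of determinant $\pm1$.

The proof uses two textbook facts.

1. A measurable additive function on $(0,\infty)$ is linear.
2. Polarity is a continuous involution of $\mathcal P_o^n$ with $(\phi P)^*=\phi^{-t}P^*$. It interchanges union and intersection when the union is convex [8, §1.6].

The "if" part of the Theorem follows from the second fact and the identity
$$\rho\,\phi\,\rho^{-1}=(\det\phi)\,\phi^{-t},\qquad \phi\in\mathrm{GL}(2).\tag{1}$$

## 2. Simplices determine a valuation

Let $n\ge2$. Write points of $\mathbb R^n$ as $(x,z)\in\mathbb R^{n-1}\times\mathbb R$, and call the $z$-direction vertical. An affine function $h$ on $\mathbb R^{n-1}$ is a *floor* if $h(0)<0$ and a *roof* if $h(0)>0$. For $B\in\mathcal P_o^{n-1}$, a floor $f$ and a roof $g$ with $f\le g$ on $B$, define the *column*
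$$[B;f,g]=\{(x,z):x\in B,\ f(x)\le z\le g(x)\}\in\mathcal P_o^n .$$

**Lemma 1.** *Let $\mu$ be a valuation on $\mathcal P_o^n$. There are vectors $\Phi_B(h)$, defined for $B\in\mathcal P_o^{n-1}$ and all floors and roofs $h$, such that $\Phi_B(1)=0$, each map $B\mapsto\Phi_B(h)$ is a valuation, and every column satisfies*
$$\mu[B;f,g]=\Phi_B(g)-\Phi_B(f).\tag{2}$$

*Proof.* All inequalities are meant on $B$. For floors $f'\le f$ and roofs $g\le g'$ with $f\le g$, the columns $[B;f,g']$ and $[B;f',g]$ have union $[B;f',g']$ and intersection $[B;f,g]$. Hence
$$\mu[B;f,g']-\mu[B;f,g]=\mu[B;f',g']-\mu[B;f',g].$$
Any two floors lie above a common floor, and any two roofs lie below a common roof. So for arbitrary roofs $g,g'$, the difference $\mu[B;f,g']-\mu[B;f,g]$ is the same for all floors $f$ below both.

For a roof $g$, put $\Phi_B(g)=\mu[B;f,g]-\mu[B;f,1]$, with any floor $f$ below $g$ and $1$. For a floor $f$, put $\Phi_B(f)=\Phi_B(g)-\mu[B;f,g]$, with any roof $g\ge f$. By the previous paragraph these choices do not matter, and (2) holds.

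The same choices can be made for $B$, $B'$, $B\cup B'$ and $B\cap B'$. Since $B\mapsto[B;f,g]$ preserves unions and intersections, $\Phi_B(h)$ is a valuation in $B$. ∎

Suppose that $B$ is a simplex. Its barycentric coordinates $\lambda_1,\dots,\lambda_n$ form a basis of the affine functions on $\mathbb R^{n-1}$, with $\lambda_i(0)>0$ and $\sum_i\lambda_i=1$. For a floor $f$ and a roof $g$,
$$g-f=t\lambda_i\quad\Longrightarrow\quad t>0,\ \text{ and }[B;f,g]\text{ is a simplex of volume }t|B|/n.\tag{3}$$

We will twice use the following observation. If a function on an open convex set is constant along all segments parallel to the vectors of some basis, then it is locally constant, hence constant.

**Lemma 2.** *A valuation $\mu$ on $\mathcal P_o^n$ that vanishes on simplices vanishes identically.*

*Proof.* We use induction on $n$. The case $n=1$ is trivial, so let $n\ge2$.

*Step 1: columns.* Let $B$ be a simplex. Each line $h+\mathbb R\lambda_i$ in the space of affine functions contains both floors and roofs. By (2) and (3), $\Phi_B$ takes the same value at every floor and every roof on that line. The roofs form an open convex set, so $\Phi_B=\Phi_B(1)=0$ on all roofs, and therefore on all floors too.

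Thus each valuation $B\mapsto\Phi_B(h)$ vanishes on simplices. By induction it vanishes identically. By (2), $\mu$ vanishes on all columns.

*Step 2: general polytopes.* Let $H$ be a finite set of floors and roofs with distinct values at $0$, containing at least one of each kind. For $B\in\mathcal P_o^{n-1}$, let $Q(B,H)\in\mathcal P_o^n$ be the part of $B\times\mathbb R$ above all floors and below all roofs in $H$. We show that $\mu(Q(B,H))=0$ by induction on the size of $H$.

If $H=\{f,g\}$, then $Q(B,H)$ is a column over $B\cap\{f\le g\}$. Otherwise $H$ contains two roofs or two floors. The cases are symmetric, so let $g_1,g_2\in H$ be roofs with $g_1(0)<g_2(0)$. Put
$$B'=B\cap\{g_1\le g_2\}\in\mathcal P_o^{n-1},\qquad H_i=H\setminus\{g_i\}.$$
The roof $g_2$ is redundant over $B'$, and $g_1$ is redundant over $B\setminus B'$. Therefore
$$Q(B,H)\cup Q(B',H_1)=Q(B,H_1),\qquad Q(B,H)\cap Q(B',H_1)=Q(B',H_2).$$
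The valuation property and the induction hypothesis give $\mu(Q(B,H))=0$.

Finally, any $P\in\mathcal P_o^n$ has the form $\bigcap_j\{\ell_j\le1\}$ with distinct nonzero linear forms $\ell_j$. The hypothesis of the lemma does not depend on the choice of linear coordinates. So we may assume that the numbers $\ell_j(e_n)$ are distinct and nonzero. Then $P=Q(B,H)$ for a large cube $B$ and a set $H$ as above. ∎

## 3. Boxes determine a covariant valuation

For the induction we allow extra coordinates on which the group acts trivially.

**Proposition 3.** *Let $N\ge n\ge1$, and let $\mathrm{SL}(n)$ act on $\mathbb R^N=\mathbb R^n\times\mathbb R^{N-n}$ through the first factor. An $\mathrm{SL}(n)$-covariant valuation $\mu:\mathcal P_o^n\to\mathbb R^N$ that vanishes on boxes vanishes identically.*

*Proof.* Fix $N$ and use induction on $n$. The case $n=1$ is trivial, so let $n\ge2$.

*Step 1: vertical translations.* For $J\in\mathcal P_o^1$, the valuation $B\mapsto\mu(B\times J)$ is $\mathrm{SL}(n-1)$-covariant and vanishes on boxes. By induction it is zero. A column with $g-f$ constant is the image of such a product under a shear, so $\mu$ vanishes on it too.

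By (2), $\Phi_B$ therefore takes a single value on the floors and roofs of each line $h+\mathbb R$. Assign this value also to the function on that line that vanishes at $0$. Then
$$\Phi_B(h+t)=\Phi_B(h)\qquad\text{for all affine }h\text{ and all }t\in\mathbb R.\tag{4}$$
In particular, translating a column vertically does not change its value, as long as the origin stays in the interior.

*Step 2: the value of a simplex depends only on its volume.* Let $S$ be a simplex. Any edge of $S$ can be made vertical by an element of $\mathrm{SL}(n)$. The simplex then becomes a column, whose floor and roof are given by the two facets not containing that edge. By Step 1, the function $p\mapsto\mu(S-p)$ on $\operatorname{int}S$ is constant along segments parallel to edges of $S$. So it is constant, and $\mu(S)=\mu(S_0)$, where $S_0$ is the translate of $S$ with centroid $0$.

The even permutations of the vertices of $S_0$ are induced by elements of $\mathrm{SL}(n)$, and these fix $\mu(S_0)$. Since $n\ge2$, they act transitively on the vertices. Their average therefore sends every vertex to $0$, so it is the zero map of $\mathbb R^n$. Hence $\mu(S_0)$ lies in $\{0\}\times\mathbb R^{N-n}$, where the action is trivial.

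Any two simplices with centroid $0$ and equal volume are $\mathrm{SL}(n)$-images of each other: match their vertices in an orientation preserving order. Thus $\mu(S)=\omega(|S|)$ for some function $\omega:(0,\infty)\to\mathbb R^N$.

*Step 3: $\omega=0$.* We imitate the classical dissection of a prism into $n$ simplices of equal volume. Let $B\in\mathcal P_o^{n-1}$ be a simplex, let $t>0$, and let $h$ be affine. After adding a suitable constant to $h$, the function $h$ is a floor and $h+t\lambda_i$ is a roof. So (2), (3) and (4) give
$$\Phi_B(h+t\lambda_i)-\Phi_B(h)=\omega(t|B|/n).$$
Take $h=t(\lambda_1+\dots+\lambda_{i-1})$ and sum over $i=1,\dots,n$. By (4),
$$n\,\omega(t|B|/n)=\Phi_B(t)-\Phi_B(0)=0 .$$
Hence $\mu$ vanishes on simplices, and Lemma 2 applies. ∎

## 4. The plane

A valuation $w$ on $\mathcal P_o^1$ satisfies
$$w[-a,b]+w[-a',b']=w[-a,b']+w[-a',b]\qquad(a,b,a',b'>0),$$
because the intervals on one side are the union and intersection of those on the other. Call $w$ even or odd if $w(-I)=w(I)$ or $w(-I)=-w(I)$, respectively. Taking $(a',b')=(b,a)$ or $(1,a)$ gives
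$$w[-a,b]=\begin{cases}\tfrac12\big(w[-a,a]+w[-b,b]\big)&\text{if $w$ is even},\\[2pt] w[-1,b]-w[-1,a]&\text{if $w$ is odd}.\end{cases}\tag{5}$$

**Lemma 4.** *A measurable $\mathrm{SL}^\pm(2)$-covariant valuation $\mu:\mathcal P_o^2\to\mathbb R^2$ is a multiple of $m$.*

*Proof.* *Step 1: from columns to rectangles.* Fix $I\in\mathcal P_o^1$. The shear $\sigma_t(x,z)=(x,z+tx)$ maps $[I;f,g]$ to $[I;f+tx,g+tx]$. By (2) and covariance, the vector
$$C(t)=\Phi_I(h+tx)-\sigma_t\Phi_I(h)$$
is the same for $h=f$ and $h=g$. Any two roofs lie above a common floor, and every floor lies below a roof. So $C(t)$ does not depend on $h$.

It follows that $C(s+t)=C(s)+\sigma_sC(t)$. The second coordinate of this equation is
$$C_2(s+t)=C_2(s)+C_2(t)+sC_1(t).$$
Symmetry in $s$ and $t$ gives $C_1(t)=t\gamma(I)$, where $\gamma(I)=C_1(1)$. By Lemma 1, $\gamma$ is a valuation. If $s$ denotes the slope of $g-f$, then (2) yields
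$$\mu_1[I;f,g]=\mu_1\big(I\times[f(0),g(0)]\big)+s\,\gamma(I).\tag{6}$$

For $r\ne0$, the map $\operatorname{diag}(r,1/|r|)$ multiplies $\mu_1$ by $r$, replaces $I$ by $rI$, and divides slopes by $r|r|$. So (6) gives $\gamma(rI)=|r|^3\gamma(I)$. By (5), $\gamma[-a,b]$ is a constant multiple of $a^3+b^3$.

For the valuation $m$, the coefficient in (6) is $\int_{-a}^bx^2\,dx=(a^3+b^3)/3$. After subtracting a multiple of $m$ from $\mu$, we may therefore assume that $\gamma=0$. We show that then $\mu=0$.

*Step 2: rectangles.* Put $F(r)=\frac12\mu_1([-1,r]\times[-1,1])$ for $r>0$. By covariance, $\mu_1(I\times J)$ is an odd valuation in $I$ and an even valuation in $J$. Moreover, $\mu_1(I\times[-c,c])=c^{-1}\mu_1(cI\times[-1,1])$. Hence (5) gives
$$\mu_1([-a,b]\times[-c,d])=\frac{F(bc)-F(ac)}{c}+\frac{F(bd)-F(ad)}{d}.\tag{7}$$

*Step 3: triangles.* For $a,b,c>0$, let
$$T(a,b,c)=\{(x,z):x\le a,\ z\le b,\ -x-z\le c\}.$$
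This is the column over $[-(b+c),a]$ with floor $-c-x$ and roof $b$. By (6) and (7),
$$\mu_1(T(a,b,c))=\frac{F(ab)-F(b(b+c))}{b}+\frac{F(ac)-F(c(b+c))}{c}.$$
The map $\tau(x,z)=(z,-x-z)$ lies in $\mathrm{SL}(2)$, sends $T(a,b,c)$ to $T(b,c,a)$, and satisfies $1+\tau+\tau^2=0$. Therefore
$$\mu(T(a,b,c))+\mu(T(b,c,a))+\mu(T(c,a,b))=0 .$$
After regrouping, the first coordinate reads $E(a,b)+E(b,c)+E(c,a)=0$, where $E$ is the symmetric function
$$E(a,b)=\frac{F(ab)-F(a(a+b))}{a}+\frac{F(ab)-F(b(a+b))}{b}.$$
Taking $a=b=c$ gives $E(a,a)=0$. Taking $c=a$ then gives $E(a,b)=0$. Write $F(r)=r\,\psi(1/r)$ and divide by $a+b$ to obtain
$$\psi\Big(\frac1{ab}\Big)=\psi\Big(\frac1{a(a+b)}\Big)+\psi\Big(\frac1{b(a+b)}\Big).$$
The two arguments on the right range over all pairs of positive numbers, and their sum is $1/(ab)$. So $\psi$ is additive.

Since $\mu$ is measurable, so is $\psi$. Hence $\psi$ is linear and $F$ is constant. By (7), $\mu_1$ vanishes on boxes. Interchanging the coordinates shows the same for $\mu_2$. By Proposition 3, $\mu=0$. ∎

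**Proof of the Theorem for $n=2$.** Let $\theta=\operatorname{diag}(1,-1)$, and write $\mu=\mu^++\mu^-$ with
$$\mu^\pm(P)=\tfrac12\big(\mu(P)\pm\theta\mu(\theta P)\big).$$
Both parts are measurable $\mathrm{SL}(2)$-covariant valuations, and $\mu^\pm(\theta P)=\pm\theta\mu^\pm(P)$. So $\mu^+$ is $\mathrm{SL}^\pm(2)$-covariant, while $\mu^-(\phi P)=(\det\phi)\,\phi\,\mu^-(P)$ for $\phi\in\mathrm{SL}^\pm(2)$.

By (1), the measurable valuation $P\mapsto\rho^{-1}\mu^-(P^*)$ is $\mathrm{SL}^\pm(2)$-covariant as well. Lemma 4 gives $\mu^+(P)=k_1m(P)$ and $\mu^-(P)=k_2\,\rho\,m(P^*)$. ∎

## 5. Higher dimensions

**Proof of the Theorem for $n\ge3$.** By Proposition 3, it suffices to show that $\mu=km$ on boxes $I_1\times\dots\times I_n$.

For an interval $I=[-a,b]$ we have $m(I)=(b^2-a^2)/2$ and $I^*=[-1/a,1/b]$. The polar of $I_1\times I_2$ is the quadrilateral with diagonals $I_1^*\times\{0\}$ and $\{0\}\times I_2^*$. So the first coordinates of $m(I_1\times I_2)$ and $\rho\,m((I_1\times I_2)^*)$ are
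$$m(I_1)\,|I_2|\qquad\text{and}\qquad-\tfrac13\,|I_1^*|\,m(I_2^*).$$
For fixed $I_3,\dots,I_n$, the map $B\mapsto(\mu_1,\mu_2)(B\times I_3\times\dots\times I_n)$ is a measurable $\mathrm{SL}(2)$-covariant valuation on $\mathcal P_o^2$. By the planar case, there are real functions $\alpha,\beta$ such that
$$\mu_1(I_1\times\dots\times I_n)=m(I_1)\,X+|I_1^*|\,Y,$$
where
$$X=|I_2|\,\alpha(I_3,\dots,I_n),\qquad Y=m(I_2^*)\,\beta(I_3,\dots,I_n).$$

For $j\ge3$, a quarter turn in the $(x_2,x_j)$-plane replaces $(I_2,I_j)$ by $(-I_j,I_2)$ and leaves $\mu_1$ unchanged. Since $m(I_1)$ and $|I_1^*|$ are linearly independent functions of $I_1$, both $X$ and $Y$ are invariant under these substitutions.

The quotient $X/(|I_2|\cdots|I_n|)$ is then invariant as well. It does not depend on $I_2$, so it depends on none of the $I_j$. Call this constant $k$.

For $Y$, take $j=3$ and suppress $I_4,\dots,I_n$. Invariance says that
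$$m(I_2^*)\,\beta(I_3)=-m(I_3^*)\,\beta(I_2).$$
Let $J=[-1,2]$, so that $m(J^*)\neq0$. Taking $I_2=I_3=J$ gives $\beta(J)=0$. Taking $I_2=J$ with $I_3$ arbitrary then gives $\beta=0$.

Thus $\mu_1(I_1\times\dots\times I_n)=k\,m(I_1)|I_2|\cdots|I_n|$, which means that the first coordinate of $\mu-km$ vanishes on boxes. Quarter turns in the $(x_1,x_j)$-planes give the same for the other coordinates. By Proposition 3, $\mu=km$. ∎

This completes the proof of the Theorem.

## 6. A by-product: dropping measurability

For a vertex $v$ of $P\in\mathcal P_o^n$, let $V_v$ be the volume of the convex hull of the origin and the facet of $P^*$ dual to $v$. For an additive function $\zeta:(0,\infty)\to\mathbb R$, put
$$Z_\zeta(P)=\sum_v\zeta(V_v)\,v .$$
This is the facet vector of $P^*$. Li, Ma and Wang introduced the facet vector and proved that it is a valuation [4, Lemma 3.1]. So $Z_\zeta$ is a valuation, and it is $\mathrm{SL}^\pm(n)$-covariant by its definition.

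**Corollary.** *For $n\ge2$, the $\mathrm{SL}^\pm(n)$-covariant valuations $\mathcal P_o^n\to\mathbb R^n$ are exactly the maps $km+Z_\zeta$ with $k\in\mathbb R$ and $\zeta$ additive.*

*Proof.* Let $\mu$ be such a valuation, and put $G_\mu(r)=\mu_1([-1,r]\times[-1,1]^{n-1})$. The argument for (7), applied to each of the factors $I_2,\dots,I_n$, shows that $G_\mu$ determines $\mu_1$ on boxes. By permuting coordinates and applying Proposition 3, $G_\mu$ determines $\mu$.

Apply the proof of Lemma 4, without its last paragraph, to $B\mapsto(\mu_1,\mu_2)(B\times[-1,1]^{n-2})$. After subtracting a multiple of $m$ from $\mu$, we get $G_\mu(r)=2r\psi(1/r)$, where $\psi$ is additive and $\psi(1)=F(1)=0$.

At a vertex $v$ of a box, $V_v=1/(n!\,|v_1\cdots v_n|)$. Hence
$$G_{Z_\zeta}(r)=2^{n-1}\Big(r\,\zeta\big(\tfrac1{n!\,r}\big)-\zeta\big(\tfrac1{n!}\big)\Big).$$
For $\zeta(u)=2^{2-n}\psi(n!\,u)$ this equals $G_\mu(r)$, so $\mu=Z_\zeta$. ∎
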